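# A short proof of global well-posedness for the damped fluid–beam system in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved that the equations of a two-dimensional ideal irrotational fluid of infinite depth beneath a structurally damped beam are globally well posed for all data of finite energy. Their theorem includes an exact energy identity and Lipschitz dependence on the data. We give a short, self-contained proof of the full theorem. All elliptic estimates follow from the Lax–Milgram theorem and one application of Hardy's inequality. The linear evolution is a pair of heat equations. The energy identity comes from an exact formula for the difference of the energies at two times.

## 1. Introduction

### 1.1 The theorem

The fluid occupies the region $\{y<\eta(t,x)\}$, and $\psi$ is the trace of its velocity potential $\Psi$ on the surface. Let $G(\eta)\psi=(\Psi_y-\eta_x\Psi_x)|_{y=\eta}$ be the Dirichlet–Neumann operator; its variational definition is recalled in Section 3. For fixed $\gamma>0$, and with $B=1+\partial_x^4$, the system is

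$$
\eta_t=h=G(\eta)\psi,\qquad u=\psi+h,\qquad u_t-\gamma h_{xx}+B\eta+N(\eta,\psi)=0, \tag{1}
$$

where

$$
N(\eta,\psi)=\frac12\psi_x^2-\frac{(h+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
=\frac12\operatorname{Re}\frac{(\psi_x-ih)^2}{1+i\eta_x}. \tag{2}
$$

The unknowns are real, and Sobolev spaces are over $\mathbb R$. The spaces $\dot H^{\pm1/2}$ have squared norms $\int|\xi|^{\pm1}|\hat f|^2\,d\xi$, and elements of $\dot H^{1/2}$ are distributions modulo constants. All duality pairings are given by $\langle f,g\rangle=\int\hat f(\xi)\hat g(-\xi)\,d\xi$, which extends $\int fg\,dx$. The phase space is

$$
\mathcal E=H^2\times\mathcal P,\qquad \mathcal P=\dot H^{1/2}\cap\dot H^1,\qquad \|\psi\|_{\mathcal P}^2=\|\psi\|_{\dot H^{1/2}}^2+\|\psi_x\|_{L^2}^2 .
$$

Note that $H^1\subset\mathcal P$. The energy is

$$
E(\eta,\psi)=\tfrac12\left(\|\eta\|_{L^2}^2+\|\eta_{xx}\|_{L^2}^2+\|h\|_{L^2}^2+\langle h,\psi\rangle\right),\qquad h=G(\eta)\psi, \tag{3}
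$$

where $\langle h,\psi\rangle$ is the Dirichlet integral of $\Psi$.

Put $\mathcal X^\sigma_T=C([0,T];H^\sigma)\cap L^2(0,T;H^{\sigma+1})$. Given $(\eta_0,\psi_0)\in\mathcal E$, fix a representative of $\psi_0$. A *solution on $[0,T]$* is a pair $(\eta,\psi)$ that satisfies (1) in $\mathcal D'((0,T)\times\mathbb R)$, with

$$
\eta\in\mathcal X_T^2,\qquad v:=u-\psi_0\in\mathcal X_T^0,\qquad \zeta:=\psi-\psi_0\in C([0,T];H^1), \tag{4}
$$

and with $\eta(0)=\eta_0$, $\zeta(0)=0$. Changing the representative adds the same time-independent constant to $\psi$ and $u$.

**Theorem 1** (Wang–Yang [WY, Theorem 1.1]). *Let $\gamma>0$ and $(\eta_0,\psi_0)\in\mathcal E$. There is a global solution of* (1) *with these data. On every interval $[0,T]$ it belongs to the class* (4) *and is unique in that class. Its energy $E(t)=E(\eta(t),\psi(t))$ satisfies*

$$
E(t_2)+\gamma\int_{t_1}^{t_2}\|h_x\|_{L^2}^2\,dt=E(t_1),\qquad 0\le t_1\le t_2<\infty, \tag{5}
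$$

*and*

$$
\sup_{t\ge0}\left(\|\eta(t)\|_{H^2}+\|\psi(t)\|_{\mathcal P}+\|h(t)\|_{L^2}\right)\le C(E(0)). \tag{6}
$$

*For all finite $M$ and $T$, the solution map from the ball of radius $M$ in $\mathcal E$ to $C([0,T];\mathcal E)$ is Lipschitz, with a constant depending only on $\gamma$, $M$ and $T$.*

In [WY] the class (4) is written by subtracting the low-frequency part $f=\mathbf 1_{|D|\le1}\psi_0$ instead of $\psi_0$. Since $\psi_0-f\in H^1$, the two classes are the same.

### 1.2 Previous work

For the undamped problem, Alazard, Kukavica and Tuffaha [AKT] constructed global weak solutions in the periodic setting. Alazard, Shao and Yang [ASY] proved global well-posedness on the line for $(\eta_0,u_0)\in H^2\times L^2$, using paradifferential calculus and Strichartz estimates. Finite energy does not imply $u_0\in L^2$. Theorem 1 covers all data of finite energy when $\gamma>0$, and to our knowledge [WY] contains its only previous proof.

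### 1.3 What is new

Our contribution is the proof. We keep the unknown $u$ of [ASY] and the outline of [WY]: a contraction argument, the energy identity, and continuation. We replace the three technical parts.

1. **Elliptic estimates.** The proof in [WY, Section 3 and Appendix B] uses two commutator estimates and a bootstrap, two-sided Rellich inequalities, and the method of continuity for $(1+G(\eta))^{-1}$. It then needs a separate construction for low frequencies. Here one lemma (Lemma 2) shows that operators built from multiplication by $\eta_x$ and translation-invariant operators, by sums, products and inverses, remain bounded half a derivative higher. Applied to the Lax–Milgram formula for $G(\eta)$, it gives boundedness, invertibility and Lipschitz dependence together, directly on $\mathcal P$.

2. **The linear evolution.** A substitution reduces it to two scalar heat equations. This replaces the frequency-dependent symmetrizer of [WY, Lemma 5.1].

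3. **The energy identity.** The proof in [WY, Theorem B.7 and Section 6.1] establishes Fréchet differentiability of $G(\eta)$ and its shape derivative formula. It then differentiates the resolvent and the energy, approximates the low-frequency background, and proves a chain rule. We never differentiate with respect to $\eta$. We use the algebraic identity (17) and one integration by parts (Lemma 6).

We do not reprove the auxiliary results of [WY] that the theorem turns out not to need.

Several ingredients have classical sources. Measuring regularity by translations is Nirenberg's method [N]. The product and quotient rules in Lemma 2 are those of the theory of inverse-closed smooth subalgebras [GK]. Gaining half a derivative through a commutator is familiar from applications of Murray's theorem [M], for example in [AEN]; in our setting Hardy's inequality suffices. For smooth flows, Lemma 6 is a known weighted identity of Rellich type (cf. [A]), and the trace argument in its proof also appears in [WY, Lemma B.2]. The factorization in Lemma 7 is standard for structural damping (cf. [CR]). No result from these papers is assumed.

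### 1.4 Tools and conventions

We use Plancherel's theorem, the Lax–Milgram theorem, the contraction principle, Gronwall's lemma, and the embeddings $H^1\subset L^\infty$, $L^1\subset H^{-1}$ and $H^{1/2}\subset L^4$. We also use two textbook facts.

**Hardy's inequality** ([HLP, Theorem 327], applied on each half-line). For $m\in H^1$ and every $x\in\mathbb R$,

$$
\int_{\mathbb R}|m(x)-m(x-r)|^2\,\frac{dr}{r^2}\le4\|m'\|_{L^2}^2 .
$$

**The Lions–Magenes lemma** ([T, Chapter III, Lemma 1.2], polarized). Let $\sigma>0$ and let $I$ be a bounded interval. Suppose that $f,g\in L^2(I;H^\sigma)$, real or complex valued, have derivatives $f',g'\in L^2(I;H^{-\sigma})$. Then $f,g\in C(\bar I;L^2)$, and $\langle f,g\rangle$ is absolutely continuous with derivative $\langle f',g\rangle+\langle g',f\rangle$.

We call a map between normed spaces *boundedly Lipschitz* if it is Lipschitz on every bounded set. Such maps are bounded on bounded sets. They are stable under sums, compositions and bounded bilinear operations.

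## 2. Gaining half a derivative

Let $\Pi=\{(x,z):z<0\}$. In this section $X$ and $Y$ are Hilbert spaces on which the translations $\tau_r$ in the variable $x$, given by $\tau_rf(x)=f(x+r)$, act as a strongly continuous unitary group. For $f\in X$ put

$$
[f]^2=\int_{\mathbb R}\|\tau_rf-f\|_X^2\,\frac{dr}{r^2}.
$$

Let $X^+$ be the space of $f\in X$ for which the norm $\|f\|_X+[f]$ is finite. Since $\int|e^{ir\xi}-1|^2r^{-2}\,dr=2\pi|\xi|$, passing from $X$ to $X^+$ multiplies a Fourier weight by $1+|\xi|$, up to equivalence of norms. Thus

$$
\begin{aligned}
(\dot H^{1/2})^+&=\mathcal P, & (\dot H^{-1/2})^+&=\dot H^{-1/2}\cap L^2,\\
(H^\sigma)^+&=H^{\sigma+1/2}, & L^2(\Pi)^+&=L^2_zH^{1/2}_x .
\end{aligned} \tag{7}
$$

For a bounded operator $K:X\to Y$, put $\delta_rK=\tau_rK-K\tau_r$ and

$$
[K]^2=\sup_{\|f\|_X\le1}\int_{\mathbb R}\|(\delta_rK)f\|_Y^2\,\frac{dr}{r^2},\qquad \|K\|_{\mathcal A}=\|K\|+[K].
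$$

Let $\mathcal A(X,Y)$ be the normed space of operators with $\|K\|_{\mathcal A}<\infty$.

**Lemma 2.** *Let $K\in\mathcal A(X,Y)$.*

(a) *$K$ maps $X^+$ to $Y^+$ with norm at most $\|K\|_{\mathcal A}$.*

(b) *Compositions satisfy $\|LK\|_{\mathcal A}\le\|L\|_{\mathcal A}\|K\|_{\mathcal A}$. If $K:X\to Y$ is invertible, then $[K^{-1}]\le\|K^{-1}\|^2[K]$.*

(c) *Multiplication by a function $m\in H^1$ of the variable $x$, acting on $L^2(\mathbb R)$ or on $L^2(\Pi)$, satisfies $\|m\|_{\mathcal A}\le C\|m\|_{H^1}$.*

*Proof.* For (a) and (b), use the identities

$$
\begin{aligned}
(\tau_r-1)Kf&=K(\tau_r-1)f+(\delta_rK)f,\\
\delta_r(LK)f&=(\delta_rL)Kf+L(\delta_rK)f,\\
\delta_r(K^{-1})g&=-K^{-1}(\delta_rK)K^{-1}g,
\end{aligned}
$$

and take norms in $L^2(dr/r^2)$.

For (c), the operator norm is $\|m\|_{L^\infty}\le C\|m\|_{H^1}$. Moreover $\tau_{-r}(\delta_rm)f=(m(x)-m(x-r))f$. By Fubini's theorem and Hardy's inequality,

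$$
\int_{\mathbb R}\|(\delta_rm)f\|_{L^2}^2\,\frac{dr}{r^2}
=\int|f|^2\left(\int_{\mathbb R}|m(x)-m(x-r)|^2\,\frac{dr}{r^2}\right)
\le4\|m'\|_{L^2}^2\|f\|_{L^2}^2 .\qquad\square
$$

Call a family of operators $K_\eta:X\to Y$, indexed by $\eta\in H^2$, *regular* if $\eta\mapsto K_\eta$ is boundedly Lipschitz from $H^2$ to $\mathcal A(X,Y)$. A fixed bounded operator commuting with translations is regular. So is multiplication by $\eta_x$ on $L^2(\Pi)$, by Lemma 2(c).

**Corollary 3.** *Sums and compositions of regular families are regular. If $K_\eta$ is regular and invertible, and $\|K_\eta^{-1}\|$ is bounded on bounded subsets of $H^2$, then $K_\eta^{-1}$ is regular. Every regular family is boundedly Lipschitz from $H^2$ to $\mathcal L(X^+,Y^+)$.*

*Proof.* The first statement follows from Lemma 2(b). For the second, Lemma 2(b) bounds $\|K_\eta^{-1}\|_{\mathcal A}$ on bounded sets, and then we use

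$$
K_\eta^{-1}-K_{\tilde\eta}^{-1}=K_\eta^{-1}(K_{\tilde\eta}-K_\eta)K_{\tilde\eta}^{-1}.
$$

The third statement follows from Lemma 2(a). $\square$

## 3. The Dirichlet–Neumann operator

### 3.1 Definition

We use the usual variational definition, as in [WY]. Let $\mathcal V$ be the completion of $C_c^\infty(\overline\Pi)$ in the norm $\|\nabla\phi\|_{L^2(\Pi)}$. The inequality

$$
|\xi|\,|\hat\phi(\xi,0)|^2=2|\xi|\operatorname{Re}\int_{-\infty}^0\hat\phi_z\overline{\hat\phi}\,dz\le\int_{-\infty}^0\big(|\hat\phi_z|^2+\xi^2|\hat\phi|^2\big)\,dz
$$

shows that the trace $\operatorname{tr}:\mathcal V\to\dot H^{1/2}$ has norm at most one. By Plancherel's theorem, the Poisson extension $J\psi=e^{z|D|}\psi$ is an isometric right inverse of the trace. Put $\mathcal V_0=\ker\operatorname{tr}$.

The change of variables $y=z+\eta(x)$ has Jacobian one and turns the physical gradient into

$$
\nabla_\eta\phi=(\phi_x-\eta_x\phi_z,\ \phi_z).
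$$

We have

$$
\nabla_\eta\phi\cdot\nabla_\eta\theta=A_\eta\nabla\phi\cdot\nabla\theta,\qquad 
A_\eta=\begin{pmatrix}1&-\eta_x\\-\eta_x&1+\eta_x^2\end{pmatrix}.
$$

This matrix has determinant $1$ and trace $2+\eta_x^2$. Hence $C_M^{-1}\le A_\eta\le C_M$ when $\|\eta\|_{H^2}\le M$.

Let $\psi\in\dot H^{1/2}$. By the Lax–Milgram theorem there is a unique $\phi=S_\eta\psi\in J\psi+\mathcal V_0$ such that $\int_\Pi\nabla_\eta\phi\cdot\nabla_\eta\theta=0$ for all $\theta\in\mathcal V_0$. This is the harmonic extension $\Psi$ in the new variables, and

$$
U=(U_1,U_2)=\nabla_\eta\phi
$$

is the fluid velocity. The element $h=G(\eta)\psi$ of $\dot H^{-1/2}$ is defined by

$$
\langle h,\operatorname{tr}\theta\rangle=\int_\Pi U\cdot\nabla_\eta\theta\qquad\text{for all }\theta\in\mathcal V. \tag{8}
$$

Taking $\theta=\phi$ gives

$$
\langle G(\eta)\psi,\psi\rangle=\int_\Pi|U|^2\ge C_M^{-1}\|\psi\|_{\dot H^{1/2}}^2 . \tag{9}
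$$

### 3.2 Estimates

**Proposition 4.** *The following operators are bounded, and are boundedly Lipschitz functions of $\eta\in H^2$ in operator norm:*

$$
\begin{aligned}
\nabla_\eta S_\eta&:\mathcal P\to (L^2_zH^{1/2}_x)^2, & G(\eta)&:\mathcal P\to\dot H^{-1/2}\cap L^2,\\
(1+G(\eta))^{-1}&:L^2\to H^1, & G(\eta)^{-1}&:\dot H^{-1/2}\cap L^2\to\mathcal P .
\end{aligned}
$$

*Proof.* Let $Q:\mathcal V\to\mathcal V_0$ be the orthogonal projection. The operators $Q$, $J$ and $\nabla:\mathcal V\to L^2(\Pi)^2$ commute with translations. So do their Hilbert adjoints and the Riesz isomorphism $|D|:\dot H^{1/2}\to\dot H^{-1/2}$.

The coefficients of $\nabla_\eta$ and $A_\eta$ are polynomials in $\eta_x$. Therefore $\nabla_\eta:\mathcal V\to L^2(\Pi)^2$ and $L_\eta=\nabla^*A_\eta\nabla:\mathcal V\to\mathcal V$ are regular. By ellipticity, $QL_\eta Q^*$ is invertible on $\mathcal V_0$, and its inverse has norm at most $C_M$. The definitions of $S_\eta$ and $G(\eta)$ read

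$$
S_\eta=J-Q^*(QL_\eta Q^*)^{-1}QL_\eta J,\qquad G(\eta)=|D|\,J^*L_\eta S_\eta .
$$

By Corollary 3, the families

$$
\nabla_\eta S_\eta:\dot H^{1/2}\to L^2(\Pi)^2,\qquad G(\eta):\dot H^{1/2}\to\dot H^{-1/2},\qquad 1+G(\eta):H^{1/2}\to H^{-1/2}
$$

are regular. For the third we have used the inclusions $H^{1/2}\subset\dot H^{1/2}$ and $\dot H^{-1/2}\subset H^{-1/2}$.

By (9) and the Lax–Milgram theorem, the last two families are invertible, with inverses of norm at most $C_M$. So these inverses are regular too. The last statement of Corollary 3, together with (7), now gives all four claims. $\square$

**Corollary 5.** *The maps $N:\mathcal E\to L^1\subset H^{-1}$ and $E:\mathcal E\to\mathbb R$ are boundedly Lipschitz. If $E(\eta,\psi)\le E_0$, then*

$$
\|\eta\|_{H^2}+\|\psi\|_{\mathcal P}+\|G(\eta)\psi\|_{L^2}\le C(E_0).
$$

*Proof.* By (2), $N$ is a quadratic form in $(\psi_x,h)\in L^2\times L^2$ whose coefficients are smooth functions of $\eta_x\in L^\infty$. The first claim therefore follows from Proposition 4 and (3).

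If $E\le E_0$, then $\|\eta\|_{H^2}\le2\sqrt{E_0}$ and $\|h\|_{L^2}\le\sqrt{2E_0}$. By (9), $\psi$ is bounded in $\dot H^{1/2}$, so $h$ is also bounded in $\dot H^{-1/2}$. Hence $\psi=G(\eta)^{-1}h$ is bounded in $\mathcal P$, by Proposition 4. $\square$

### 3.3 The nonlinearity as a bulk integral

**Lemma 6.** *For $(\eta,\psi)\in\mathcal E$ and real $k\in H^1$,*

$$
\int_{\mathbb R}N(\eta,\psi)\,k\,dx=-\int_\Pi k_x\,U_1U_2 . \tag{10}
$$

*Proof.* Put

$$
W=U_1-iU_2,\qquad w=(1+i\eta_x)W=\phi_x-i(U_2-\eta_xU_1).
$$

By Lemma 2(a) and (c), multiplication by an $H^1$ function is bounded on $H^{1/2}$. By duality it is also bounded on $H^{-1/2}$. Proposition 4 thus gives $W,w\in L^2_zH^{1/2}_x$.

For $\theta\in C_c^\infty(\overline\Pi)$ we have

$$
\int_\Pi(\phi_x\theta_z-\phi_z\theta_x)=\langle\psi_x,\operatorname{tr}\theta\rangle .
$$

Indeed, this is an integration by parts when $\phi\in C_c^\infty(\overline\Pi)$ and $\psi=\operatorname{tr}\phi$, and it extends to $\phi\in\mathcal V$ by density. Subtracting $i$ times (8) gives

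$$
\int_\Pi(w\,\theta_z-iW\theta_x)=\langle\psi_x-ih,\operatorname{tr}\theta\rangle . \tag{11}
$$

Taking $\theta$ supported in $\Pi$ shows that $w_z=iW_x\in L^2_zH^{-1/2}_x$. By the Lions–Magenes lemma, $w\in C((-\infty,0];L^2)$. Integrating by parts in (11) then gives $w|_{z=0}=\psi_x-ih$.

Let $m=k/(1+i\eta_x)\in H^1$, so that $mw=kW$. The Lions–Magenes lemma, applied to $w$ and $mw$, gives

$$
\frac{d}{dz}\int_{\mathbb R}mw^2\,dx=2\langle w_z,mw\rangle=2i\langle W_x,kW\rangle=-i\int_{\mathbb R}k_xW^2\,dx .
$$

The last equality is clear when $W(\cdot,z)\in H^1$, and it extends to $H^{1/2}\subset L^4$ by density. The right side is integrable in $z$. So is $\int mw^2\,dx$, which therefore tends to zero along some sequence $z\to-\infty$. Integrating in $z$, we obtain

$$
\int_{\mathbb R}k\,\frac{(\psi_x-ih)^2}{1+i\eta_x}\,dx=-i\int_\Pi k_xW^2 .
$$

Now take real parts, and use (2) and $\operatorname{Re}(-iW^2)=-2U_1U_2$. $\square$

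## 4. Local solutions

In this section constants may depend on $\gamma$. Write $\mathcal Z_T=\mathcal X_T^2\times\mathcal X_T^0$.

**Lemma 7.** *Let $0<T\le1$, $Z_0\in H^2\times L^2$ and $F=(F_1,F_2)\in L^2(0,T;H^1\times H^{-1})$. The system*

$$
\eta_t=v+F_1,\qquad v_t=\gamma v_{xx}-\eta_{xxxx}+F_2 \tag{12}
$$

*has a unique solution $Z=(\eta,v)\in\mathcal Z_T$ with $Z(0)=Z_0$. With $C$ independent of $T$,*

$$
\|Z\|_{\mathcal Z_T}\le C\left(\|Z_0\|_{H^2\times L^2}+\|F\|_{L^2(0,T;H^1\times H^{-1})}\right).
$$

*Proof.* We first recall the energy estimate for the heat equation. If $\operatorname{Re}\lambda>0$, the problem $q_t-\lambda q_{xx}=g$, $q(0)=q_0$ has a unique solution in $\mathcal X^\sigma_T$, and

$$
\|q\|_{\mathcal X_T^\sigma}\le C_\lambda\left(\|q_0\|_{H^\sigma}+\|g\|_{L^2(0,T;H^{\sigma-1})}\right), \tag{13}
$$

whenever the right side is finite. To see this, apply $(1-\partial_x^2)^{\sigma/2}$ to reduce to $\sigma=0$. With $a=\operatorname{Re}\lambda$, the Lions–Magenes lemma gives

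$$
\frac{d}{dt}\|q\|_{L^2}^2+2a\|q_x\|_{L^2}^2=2\operatorname{Re}\langle g,\bar q\rangle\le a\|q\|_{H^1}^2+a^{-1}\|g\|_{H^{-1}}^2 .
$$

Gronwall's lemma yields (13) and uniqueness. Existence follows from Duhamel's formula when $q_0$ and $g$ have bounded frequency support, and then in general by density.

Now choose $\lambda,\mu\in\mathbb C$ with $\lambda+\mu=\gamma$ and $\lambda\mu=1$. Both have positive real part. The substitution $q=v-\mu\eta_{xx}$ turns (12) into the equivalent system

$$
q_t-\lambda q_{xx}=F_2-\mu\,\partial_x^2F_1,\qquad \eta_t-\mu\eta_{xx}=q+F_1 .
$$

Solve the first equation using (13) with $\sigma=0$, and then the second using (13) with $\sigma=2$. For real data and forcing, $(\eta,v)$ is real by uniqueness. $\square$

**Restarting.** Since $\psi(t_0)-\psi_0\in H^1$, the regularity conditions (4) do not change when $\psi_0$ is replaced by $\psi(t_0)$. Hence the restriction of a solution to $[t_0,T]$ is a solution with data $(\eta(t_0),\psi(t_0))$. Conversely, a solution on $[0,t_0]$ followed by a solution with these data is again a solution, because $\eta$, $\zeta$ and $v=\zeta+G(\eta)\psi$ are continuous at $t_0$.

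**Proposition 8.** *For every $M$ there is $T_*=T_*(\gamma,M)>0$ with the following property. Each datum in the ball of radius $M$ in $\mathcal E$ has a solution on $[0,T_*]$, and the solution map from this ball to $C([0,T_*];\mathcal E)$ is Lipschitz. Moreover, on any interval $[0,T]$ there is at most one solution with given data.*

*Proof.* In the variables (4), the relation $u=\psi+G(\eta)\psi$ is equivalent to

$$
\zeta=(1+G(\eta))^{-1}\big(v-G(\eta)\psi_0\big). \tag{14}
$$

It gives $h=v-\zeta$, and the condition $\zeta(0)=0$ becomes $v(0)=G(\eta_0)\psi_0$. So solutions of (1) correspond exactly to solutions $Z=(\eta,v)\in\mathcal Z_T$ of (12) with

$$
Z_0=\big(\eta_0,\,G(\eta_0)\psi_0\big),\qquad F=\big(-\zeta,\ -\gamma\zeta_{xx}-\eta-N(\eta,\psi_0+\zeta)\big), \tag{15}
$$

where $\zeta$ is defined by (14).

By Proposition 4 and Corollary 5, $\zeta\in H^1$ and $F\in H^1\times H^{-1}$ are boundedly Lipschitz functions of $(\eta,v,\psi_0)\in H^2\times L^2\times\mathcal P$. Likewise $Z_0\in H^2\times L^2$ is a boundedly Lipschitz function of the datum $d=(\eta_0,\psi_0)\in\mathcal E$.

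For $T\le1$ and $Z\in\mathcal Z_T$, let $\Gamma_d(Z)$ be the solution given by Lemma 7 with initial value and forcing (15). Suppose that $d,d'$ have norm at most $M$ and that $Z,Z'$ have norm at most $\rho$. Since $\|\cdot\|_{L^2(0,T)}\le\sqrt T\,\|\cdot\|_{L^\infty(0,T)}$, we get

$$
\begin{aligned}
\|\Gamma_d(Z)\|_{\mathcal Z_T}&\le C_M+C_{M,\rho}\sqrt T,\\
\|\Gamma_d(Z)-\Gamma_{d'}(Z')\|_{\mathcal Z_T}&\le C_{M,\rho}\left(\|d-d'\|_{\mathcal E}+\sqrt T\,\|Z-Z'\|_{\mathcal Z_T}\right).
\end{aligned} \tag{16}
$$

Take $\rho=C_M+1$, and choose $T_*\le1$ with $C_{M,\rho}\sqrt{T_*}\le\frac12$. Then $\Gamma_d$ is a contraction of the closed ball of radius $\rho$ in $\mathcal Z_{T_*}$. Its fixed point $Z_d$ satisfies

$$
\|Z_d-Z_{d'}\|_{\mathcal Z_{T_*}}\le2C_{M,\rho}\|d-d'\|_{\mathcal E}.
$$

By (14), $\psi=\psi_0+\zeta\in C([0,T_*];\mathcal P)$ is then also a Lipschitz function of $d$.

For uniqueness, take two solutions on $[0,T]$ with the same datum $d$, and let $\rho$ bound their norms in $\mathcal Z_T$. On a short initial interval both are fixed points of $\Gamma_d$, so by (16) they agree near $t=0$. By continuity there is a largest $t_0\le T$ such that they agree on $[0,t_0]$. Restarting at $t_0$ shows that $t_0=T$. $\square$

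## 5. The energy identity

**Proposition 9.** *Every solution on $[0,T]$ satisfies* (5) *for $0\le t_1\le t_2\le T$.*

*Proof.* By (4), Corollary 5 and the equations,

$$
\eta\in L^2_tH^3,\qquad \eta_t=h=v-\zeta\in L^2_tH^1,\qquad v_t=\gamma h_{xx}-B\eta-N\in L^2_tH^{-1}.
$$

By Proposition 4, $U$ is continuous in time with values in $L^2_zH^{1/2}_x\subset L^2_zL^4_x$. The energy is continuous too, so we may assume $t_2<T$.

Let a tilde denote evaluation at time $t+\varepsilon$; all other quantities are evaluated at time $t$. Put $\kappa=(\tilde\eta-\eta)_x$. Then

$$
\nabla_{\tilde\eta}\phi=U-(\kappa U_2,0),\qquad \nabla_\eta\tilde\phi=\tilde U+(\kappa\tilde U_2,0).
$$

Use (8) at time $t+\varepsilon$ with $\theta=\phi$, and at time $t$ with $\theta=\tilde\phi$. Subtracting, we get

$$
\langle\tilde h,\psi\rangle-\langle h,\tilde\psi\rangle=-\int_\Pi\kappa\,(\tilde U_1U_2+U_1\tilde U_2).
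$$

On the other hand, $\tilde v-v=(\tilde h-h)+(\tilde\psi-\psi)$, so

$$
\begin{aligned}
\langle\tilde v-v,\tilde h+h\rangle={}&\big(\|\tilde h\|_{L^2}^2+\langle\tilde h,\tilde\psi\rangle\big)-\big(\|h\|_{L^2}^2+\langle h,\psi\rangle\big)\\
&-\big(\langle\tilde h,\psi\rangle-\langle h,\tilde\psi\rangle\big).
\end{aligned}
$$

Combining these two formulas with (3) gives the exact identity

$$
\begin{aligned}
2(\tilde E-E)={}&\langle B(\tilde\eta+\eta),\tilde\eta-\eta\rangle+\langle\tilde v-v,\tilde h+h\rangle\\
&-\int_\Pi(\tilde\eta-\eta)_x\,(\tilde U_1U_2+U_1\tilde U_2).
\end{aligned} \tag{17}
$$

Divide (17) by $2\varepsilon$, integrate over $t_1<t<t_2$, and let $\varepsilon\downarrow0$. The left side tends to $E(t_2)-E(t_1)$. Time translations are continuous in $L^2$, and a difference quotient is an average of translates of the derivative. Hence, on $(t_1,t_2)$,

$$
\begin{aligned}
&\tilde h\to h\quad\text{and}\quad(\tilde\eta-\eta)/\varepsilon\to h&&\text{in }L^2_tH^1,\\
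&B\tilde\eta\to B\eta\quad\text{and}\quad(\tilde v-v)/\varepsilon\to v_t&&\text{in }L^2_tH^{-1}.
\end{aligned}
$$

Also $\tilde U\to U$ in $L^2_zL^4_x$, uniformly in $t$. We can therefore pass to the limit in the first two terms by duality, and in the third by Hölder's inequality. This gives

$$
E(t_2)-E(t_1)=\int_{t_1}^{t_2}\left(\langle B\eta+v_t,h\rangle-\int_\Pi h_xU_1U_2\right)dt .
$$

For almost every $t$, Lemma 6 applies with $k=h(t)$. The integrand thus equals

$$
\langle B\eta+v_t+N,h\rangle=\gamma\langle h_{xx},h\rangle=-\gamma\|h_x\|_{L^2}^2 .\qquad\square
$$

## 6. Proof of Theorem 1

Consider data in the ball of radius $M$ in $\mathcal E$. By Corollary 5 their energies are bounded in terms of $M$. By Proposition 9 the energy of a solution does not increase. So, by Corollary 5 again, every solution with such data stays in a ball of $\mathcal E$ whose radius $M'$ depends only on $M$.

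We can therefore apply Proposition 8 repeatedly with the fixed time step $T_*=T_*(\gamma,M')$. This produces a global solution, which belongs to the class (4) on every finite interval. It is unique in that class by Proposition 8. It satisfies (5) by Proposition 9, and (6) by Corollary 5.

Finally, let $\Lambda=\Lambda(\gamma,M')\ge1$ be a Lipschitz constant from Proposition 8 for the ball of radius $M'$. Take two data $d,d'$ of norm at most $M$, with solutions $(\eta,\psi)$ and $(\eta',\psi')$. Iterating over the time steps gives

$$
\sup_{0\le t\le T}\|(\eta,\psi)(t)-(\eta',\psi')(t)\|_{\mathcal E}\le\Lambda^{\lceil T/T_*\rceil}\,\|d-d'\|_{\mathcal E}.
$$

The constant depends only on $\gamma$, $M$ and $T$. $\square$
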